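\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\title[Trees in products of groups]{Trees in products of groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thmIntro}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bin}{\{0,1\}^*}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We prove that the $3$-regular tree embeds quasi-isometrically into the direct product of any two finitely generated groups of exponential growth. It follows that a direct product of two groups is supramenable exactly when both factors are supramenable and one of them is exponentially bounded. In particular, Rosenblatt's two problems on supramenable groups, one about growth and one about products, are equivalent. We also solve the growth problem for all finitely generated branch groups.

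To prove these results, we relax regular maps by allowing unbounded fibres with controlled growth. For maps out of a tree, we show that any such map can be improved to a quasi-isometric embedding.
\end{abstract}

\maketitle

\section{Introduction}

The simplest reason for a finitely generated group to have exponential growth is that it contains a copy of the $3$-regular tree $T_3$. A strong sense of ``copy'' is a \emph{quasi-isometric embedding}. A much weaker one is a \emph{regular map} \cite{BST}: a map between bounded degree graphs is regular if it is Lipschitz and its fibres have uniformly bounded cardinality. For example, a free subsemigroup of rank two provides a regular copy of $T_3$, which may be heavily distorted.

Regular copies of $T_3$ have a measure-theoretic meaning. Following Rosenblatt \cite{Ros}, a group $G$ is \emph{supramenable} if for every non-empty subset $S\subset G$ there is an invariant finitely additive measure $m$ on all subsets of $G$, with values in $[0,\infty]$, such that $m(S)=1$. A finitely generated group is supramenable if and only if it contains no regular copy of $T_3$ (\cite{KMR}, see \S\ref{sec:supra}). A group is \emph{exponentially bounded} if all its finitely generated subgroups have subexponential growth, and such groups are supramenable \cite{Ros}.

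\subsection{Embedding results}

The following two questions go back to Rosenblatt's 1974 paper; see also \cite{Wagon,KMR}.

\begin{problem}\label{prob:ros}\
\begin{enumerate}[(a)]
\item Is every supramenable group exponentially bounded? Equivalently, does every finitely generated group of exponential growth contain a regular copy of $T_3$?
\item Is a direct product of two supramenable groups supramenable?
\end{enumerate}
\end{problem}

Geometric forms of (a) appear in work of Benjamini--Schramm \cite{BS} and of Cornulier--Tessera \cite{CT}, who ask for a quasi-isometric copy of $T_3$. Our main result produces such a copy in a product, with no assumption on the factors beyond their growth.

\begin{thmIntro}\label{thm:tree}
Let $G$ and $H$ be finitely generated groups of exponential growth. Then $T_3$ embeds quasi-isometrically into $G\times H$.
\end{thmIntro}

Combined with Theorem~\ref{thm:fibres} below, this determines which direct products are supramenable.

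\begin{thmIntro}\label{thm:product}
Let $G$ and $H$ be groups. Then $G\times H$ is supramenable if and only if $G$ and $H$ are both supramenable and at least one of them is exponentially bounded.
\end{thmIntro}

Taking $H=G$ gives a characterisation of subexponential growth by invariant measures.

\begin{corollary}\label{cor:equiv}
A group $G$ is exponentially bounded if and only if $G\times G$ is supramenable. Parts \textup{(a)} and \textup{(b)} of Problem~\ref{prob:ros} have the same answer.
\end{corollary}

We also obtain a positive answer to (a), in the strong form of Cornulier--Tessera, for the following groups.

\begin{corollary}\label{cor:classes}
Let $G$ be a finitely generated group of exponential growth. Then $T_3$ embeds quasi-isometrically into $G$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $G$ has a subgroup $G_1\times G_2$, where $G_1$ and $G_2$ are finitely generated of exponential growth;
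\item $G$ is a branch group;
\item $G$ has a free subsemigroup of rank two, for instance $G$ is elementary amenable.
\end{enumerate}
In particular, a finitely generated branch group is supramenable if and only if it has subexponential growth.
\end{corollary}

We do not solve Problem~\ref{prob:ros}(a) for arbitrary groups. So although Theorem~\ref{thm:product} describes all supramenable products, the common answer to (a) and (b) is left open.

\subsection{Fibres with controlled growth}

One step in our proofs is related to an idea of Hume, Mackay and Tessera \cite{HMT}. In the definition of asymptotic dimension they replace uniformly bounded sets by sets with uniformly controlled growth. The resulting invariants do not see factors of subexponential growth, and so obstruct regular maps into products with such factors.

We make a similar replacement in the definition of a regular map, and use it to construct maps rather than to obstruct them. When the source is a tree, nothing is lost.

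\begin{thmIntro}\label{thm:fibres}
For a connected bounded degree graph $X$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There is a quasi-isometric embedding $T_3\to X$.
\item There is a regular map $T_3\to X$.
\item There is a regular map $T_3\to X\times Z$ for some bounded degree graph $Z$ of uniformly subexponential growth.
\item There are a Lipschitz map $f:T_3\to X$ and constants $C\geq1$ and $\theta<2$ such that
\[
|f^{-1}(x)\cap B(v,r)|\leq C\theta^r\quad\text{for all } x\in X,\ v\in T_3,\ r\geq 0.
\]
\end{enumerate}
\end{thmIntro}

The implication (iii)$\Rightarrow$(ii) is the case of \cite[Problem 1.1]{HMT} in which the source is $T_3$. The version we need for Theorem~\ref{thm:tree} is Proposition~\ref{prop:diffuse}, which says that it is enough for each fibre to contain an exponentially small proportion of the descendants of each vertex. The map into $G\times H$ that we build is far from injective, since it repeatedly erases part of its own history. Controlling the growth of its fibres is nevertheless easy.

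\subsection{Comparison with earlier work}

Problem~\ref{prob:ros}(a) has a positive answer for solvable groups \cite{Ros} and for elementary amenable groups \cite{Chou}, where exponential growth forces a free subsemigroup. Quasi-isometrically embedded trees were found by Cornulier--Tessera in solvable groups and connected Lie groups of exponential growth \cite{CT}, and by Benjamini--Schramm in non-amenable graphs \cite{BS}. Proposition~\ref{prop:diffuse} extends the latter theorem, which corresponds to the case where the map records the position of a random walk. Monod \cite{Monod} studies a strengthening of supramenability, the fixed-point property for cones, and shows that it passes to products with groups of subexponential growth. Theorem~\ref{thm:product} includes the same statement for supramenability.

For an arbitrary group of exponential growth, the closest earlier result we know is due to Lyons \cite{Lyons}: the Cayley graph has a geodesic spanning tree whose branching number is the growth rate. Such a tree may have arbitrarily long segments without branching, so it need not give a regular copy of $T_3$. Proposition~\ref{prop:gaps} is a uniform variant of Lyons' tree, proved by a standard pigeonholing argument and the argument of Pliss' lemma \cite{Pliss}. The new step is to cross the unbranched segments in one factor while branching temporarily in the other. It is inspired by the way amortised bounds for data structures are turned into worst-case bounds \cite{Overmars}.

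\subsection{Questions}

The second factor is used in only one way: it lets us extend a word while a temporary word, written later, is still present. We do not know how to do this inside a single group. The following case of Problem~\ref{prob:ros}(a) may be a useful test.

\begin{question}
Suppose that a finitely supported random walk on $G$ has positive entropy. Does $G$ contain a regular copy of $T_3$?
\end{question}

\subsection{Plan of paper}
In Section~\ref{sec:fibres} we improve maps with controlled fibres to embeddings, and prove Theorem~\ref{thm:fibres}. In Section~\ref{sec:gaps} we find, in any group of exponential growth, a tree which branches outside a sparse set of levels. In Section~\ref{sec:product} we combine two such trees to prove Theorem~\ref{thm:tree}. Finally, in Section~\ref{sec:supra} we deduce Theorem~\ref{thm:product} and the corollaries.

\section{Maps with fibres of controlled growth}\label{sec:fibres}

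We identify a graph with its vertex set, equipped with the path metric. Finitely generated groups carry left-invariant word metrics, and products carry the $\ell^\infty$ metric. Balls are closed, $\N=\{1,2,\ldots\}$, and intervals are intervals of integers.

\subsection{Diffuse maps}

For a finite non-empty alphabet $A$, let $A^*$ be the set of finite words in $A$. We view it as a tree rooted at the empty word $\emptyset$, in which the children of $v$ are the words $va$ with $a\in A$. The binary tree $\bin$ is obtained from $T_3$ by subdividing one edge, so the two are quasi-isometric. It is also a subtree of $T_3$.

\begin{definition}
Let $f:A^*\to X$ be a map. For $v\in A^*$ and $n\geq0$, let $\mu_v^n$ be the law of $f(vw)$, where $w$ is uniformly distributed in $A^n$. Given $\eps<1$, we say that $f$ is \textbf{$\eps$-diffuse} if
\[
\mu_v^n(x)\leq\eps^n\quad\text{for all } v\in A^*,\ n\geq1,\ x\in X.
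\]
\end{definition}

\begin{proposition}\label{prop:diffuse}
Let $X$ be a connected bounded degree graph. If there is a Lipschitz $\eps$-diffuse map $f:A^*\to X$ for some $A$ and some $\eps<1$, then there is a bi-Lipschitz embedding $\bin\to X$.
\end{proposition}

\begin{proof}
Choose $\beta$ so that balls of radius $r$ in $X$ have at most $\beta^r$ points for all $r\in\N$. The restriction of $f$ to words of length divisible by $k$ is a Lipschitz $\eps^k$-diffuse map $(A^k)^*\to X$. We may therefore assume that $\eps\leq 1/(16\beta)$.

Let $\{0,1\}^{\leq N}$ be the binary tree of depth $N$. A \emph{copy of depth $N$ at $v$} is a map $\iota:\{0,1\}^{\leq N}\to A^*$ which sends the root to $v$, and sends the children of each vertex $u$ to children of $\iota(u)$. Call it \emph{separated} if
\begin{equation}\label{eq:sep}
d_X(f\iota(u),f\iota(u'))\geq \tfrac12 d(u,u')\quad\text{for all } u,u'.
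\end{equation}

\begin{claim*}
For all $N\geq0$ and $v\in A^*$ there is a random separated copy $\iota$ of depth $N$ at $v$ such that, for every vertex $u$ of depth $m\leq N$ and every $x\in X$,
\begin{equation}\label{eq:spread}
\Prob(f\iota(u)=x)\leq 2^m\mu_v^m(x).
\end{equation}
\end{claim*}

The case $N=0$ is trivial. Assume the claim for $N$. Choose $a_0,a_1\in A$ uniformly and independently. Given these, choose independent random copies of depth $N$ at $va_0$ and $va_1$ as in the claim. Together with $v$ they form a random copy $\iota$ of depth $N+1$ at $v$, whose two branches are independent. The average of $\mu_{va}^{m-1}$ over $a\in A$ is $\mu_v^m$. So for $u$ of depth $m\geq1$ we have
\begin{equation}\label{eq:before}
\Prob(f\iota(u)=x)\leq 2^{m-1}\mu_v^m(x)\leq 2^{m-1}\eps^m.
\end{equation}

Inequality \eqref{eq:sep} holds for pairs in the same branch. Any other pair of distinct vertices can be written $(u,u')$, where $u$ has depth $m\geq1$, and $u'$ is either the root or a vertex of depth at most $m$ in the other branch. For each $m$ there are at most $4^m$ such pairs. If \eqref{eq:sep} fails for one of them, then $f\iota(u)\in B(f\iota(u'),m)$. As $\iota(u)$ and $\iota(u')$ are independent, \eqref{eq:before} shows that this has probability at most $\beta^m2^{m-1}\eps^m$. Hence
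\[
\Prob(\iota\text{ is not separated})\leq\frac12\sum_{m\geq1}(8\beta\eps)^m\leq\frac12.
\]
Now condition on $\iota$ being separated. This multiplies probabilities by at most $2$, so \eqref{eq:before} gives \eqref{eq:spread} for $m\geq 1$. The case $m=0$ is trivial, and the claim is proved.

There are finitely many copies of each depth at $\emptyset$, so by K\"onig's lemma there is a separated copy $\iota:\bin\to A^*$ of infinite depth. The map $f\iota$ is Lipschitz and satisfies \eqref{eq:sep}.
\end{proof}

\subsection{Subexponential factors}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
The implication (i)$\Rightarrow$(ii) is clear, and (ii)$\Rightarrow$(iii) follows by taking $Z$ to be a point.

\smallskip\noindent(iii)$\Rightarrow$(iv): Let $(f,g):T_3\to X\times Z$ be $\kappa$-Lipschitz with fibres of cardinality at most $\kappa$. On $f^{-1}(x)\cap B(v,r)$ the map $g$ is at most $\kappa$-to-one, and takes values in a ball of radius $\kappa r$ in $Z$. The cardinality of such balls is bounded by a subexponential function of $r$, so (iv) holds with any $\theta\in(1,2)$.

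\smallskip\noindent(iv)$\Rightarrow$(i): Restrict $f$ to $\bin\subset T_3$. Choose $k$ with $\eps:=C(\theta/2)^k<1$, let $A=\{0,1\}^k$, and restrict further to $A^*$. The resulting map is Lipschitz, and
\[
\mu_v^n(x)\leq C\theta^{kn}2^{-kn}\leq\eps^n\quad\text{for all } n\geq1.
\]
Now apply Proposition~\ref{prop:diffuse}.
\end{proof}

\section{Trees with sparse gaps}\label{sec:gaps}

The goal of this section is to find a tree which branches at most levels in an arbitrary group of exponential growth. It is important that the exceptional levels are the same along all branches.

\begin{proposition}\label{prop:gaps}
Let $G$ be a finitely generated group of exponential growth and let $\eta>0$. There are a set $E\subset\N$ and a Lipschitz map $\gamma:\bin\to G$ with $\gamma(\emptyset)=1$ such that
\begin{enumerate}[\upshape(i)]
\item $|E\cap[1,n]|\leq\eta n$ for every $n\geq1$;
\item if $\omega,\omega'$ have the same length and $\gamma(\omega)=\gamma(\omega')$, then $\omega$ and $\omega'$ agree at every position outside $E$.
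\end{enumerate}
\end{proposition}

\begin{proof}
Let $S(n)$ be the sphere of radius $n$ about $1$, and let $\lambda>1$ be the growth rate of $G$. The sequence $|S(n)|$ is submultiplicative, so $|S(n)|\geq\lambda^n$ for all $n$. Since $|B(1,L)|^{1/L}\to\lambda$, we can fix $L$ so that $b=|B(1,L)|$ satisfies
\begin{equation}\label{eq:L}
\frac{L\log\lambda-\log2}{\log b}\geq1-\frac\eta2.
\end{equation}

\smallskip\noindent\textbf{Step 1:} Making the branching uniform.
Fix $N\in\N$. For each $k\geq1$ and each $g\in S(kL)$, choose a parent of $g$ in $S((k-1)L)$ at distance $L$ from $g$. This defines a rooted tree whose $k$th level is $S(kL)$, and in which each vertex has at most $b$ children. We call the vertices of level $N$ leaves, and we always discard vertices which are neither leaves nor ancestors of leaves.

For $k=N,N-1,\ldots,1$ in turn, divide the remaining vertices of level $k-1$ into those with one remaining child and those with at least two. One of the two classes has at least half of the remaining leaves below it. Delete the other class, with all its descendants. If the class we keep is the first one, call $k$ \emph{unbranched}. Later stages do not change the set of children of any surviving vertex of level $k-1$.

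Let $Z\subset[1,N]$ be the set of unbranched indices. The final tree has at least $\lambda^{NL}2^{-N}$ leaves and at most $b^{N-|Z|}$ leaves. By \eqref{eq:L} we get $|Z|\leq\eta N/2$.

\smallskip\noindent\textbf{Step 2:} Choosing the root.
Let $D(k)=|Z\cap[1,k]|-\eta k$, and let $k_0\in[0,N]$ maximise $D$. Then
\[
|Z\cap[k_0+1,k_0+n]|\leq\eta n\quad\text{for } 1\leq n\leq N-k_0.
\]
We have $D(k_0)\geq D(0)=0$ and $D(N)\leq-\eta N/2$, while $D$ decreases by at most $\eta$ at each step. Hence $N-k_0\geq N/2$.

Take a surviving vertex $g$ of level $k_0$. A binary word of length at most $N-k_0$ determines a descendant of $g$, as follows. If $k_0+i$ is unbranched, the $i$th step goes to the only child. Otherwise the $i$th letter selects one of two fixed children. After translating by $g^{-1}$, we obtain an $L$-Lipschitz map $\gamma$ defined on words of length at most $N-k_0$. A vertex of a tree determines its ancestors, so (i) and (ii) hold up to this length with $E=\{i\geq 1:k_0+i\in Z\}$.

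\smallskip
For each $m$ there are finitely many possibilities for $E\cap[1,m]$ and for the restriction of $\gamma$ to words of length at most $m$. Since $N$ is arbitrary and $L$ is fixed, K\"onig's lemma completes the proof.
\end{proof}

\section{Crossing the gaps in a product}\label{sec:product}

In this section we prove Theorem~\ref{thm:tree}. Apply Proposition~\ref{prop:gaps} to $G_1=G$ and $G_2=H$ with $\eta=1/400$, and let $E$ be the union of the two exceptional sets. We obtain $L$-Lipschitz maps $\gamma_i:\bin\to G_i$, for some $L$, which both satisfy Proposition~\ref{prop:gaps}(ii) for $E$, and
\begin{equation}\label{eq:E}
|E\cap[1,n]|\leq n/200\quad\text{for all } n\geq1.
\end{equation}

The idea is as follows. We write a random word $\omega$ letter by letter and follow $\gamma_1(\omega)$ in $G_1$. While we cross a long stretch of $E$, the new letters may have no effect on our position. So during that time we write a temporary word in $G_2$, which we erase later. The temporary word meets $E$ as well, and we treat it in the same way, using $G_1$ for its own temporary words.

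There are three steps. First, we group the positions of $E$ into gaps. Second, we describe a schedule for writing and erasing letters. Third, we show that in every interval of time a definite proportion of the steps leaves a trace in a single word.

\subsection*{Step 1: Gaps and free positions}

Call a finite interval of $\N$ \textbf{heavy} if at least half of its elements lie in $E$. Let $U$ be the union of all heavy intervals. Note that $E\subset U$.

\begin{lemma}\label{lem:U}
For every $n\geq1$ we have $|U\cap[1,n]|\leq n/25$.
\end{lemma}

\begin{proof}
If $[a,b]$ is heavy then $b-a+1\leq b/100$ by \eqref{eq:E}, so $b\leq2a$. Thus the heavy intervals which meet $[1,n]$ lie in $[1,2n]$. Choose a minimal collection of them covering $U\cap[1,n]$. By minimality no point lies in three of the chosen intervals $I$. Therefore
\[
|U\cap[1,n]|\leq\sum_I|I|\leq2\sum_I|E\cap I|\leq4|E\cap[1,2n]|\leq n/25.\qedhere
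\]
\end{proof}

A \textbf{gap} is a maximal interval contained in $U$. By Lemma~\ref{lem:U}, we have $1\notin U$, and each gap $J$ is finite with $|J|\leq(\max J)/25$. In particular $2|J|<\min J$.

We now define, by induction on $n$, a counter $c_n$, a set of \textbf{free} positions, and a number $\ell(J)$ for each gap $J$. Set $c_0=0$.
\begin{itemize}
\item If $n\notin U$ and $c_{n-1}=0$, then $n$ is free and $c_n=0$.
\item If $n\notin U$ and $c_{n-1}>0$, then $c_n=c_{n-1}-1$.
\item If $n$ lies in a gap $J$ and $n<\max J$, then $c_n=c_{n-1}$.
\item If $n=\max J$ for a gap $J$, then $\ell(J)$ is the $|J|$th free position, and $c_n=c_{n-1}+\ell(J)$.
\end{itemize}
Only the positions in the first case are free.

\begin{lemma}\label{lem:free}
These rules are well defined. At least half of the positions in $[1,n]$ are free for every $n\geq1$, and $\ell(J)\leq2|J|<\min J$ for every gap $J$.
\end{lemma}

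\begin{proof}
We argue by induction on $n$. If $n=\max J$, then $2|J|<n$, so $[1,2|J|]$ contains at least $|J|$ free positions. Hence $\ell(J)$ is defined and is at most $2|J|$. At a position which is neither free nor in $U$, the counter decreases by one. So the number of positions in $[1,n]$ which are not free is at most
\[
|U\cap[1,n]|+\sum_{\max J\leq n}\ell(J)\leq3|U\cap[1,n]|\leq n/2.\qedhere
\]
\end{proof}

\subsection*{Step 2: The schedule}

We work with two \textbf{stacks}, each of which is a finite list of non-empty binary words. Both are initially empty. There are three operations on a stack:
\begin{itemize}
\item start a new word of length one at the end of the list;
\item append a letter to the last word;
\item erase the last letter of the last word, removing that word if it becomes empty.
\end{itemize}
Time proceeds in steps $1,2,3,\ldots$. The schedule below specifies which operations are performed at each step. It does not depend on the values of the letters.

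A \textbf{run} is a procedure attached to one of the stacks. It starts a new word on that stack, and writes the letters of this word at positions $1,2,3,\ldots$ in order, by the following rules.
\begin{enumerate}[(R1)]
\item At a position $n\notin U$, the run takes one step, in which it writes its $n$th letter. We say that the run \textbf{owns} this step. If $n$ is not free, then in the same step it erases a letter from the other stack.
\item On reaching a gap $J$, the run \textbf{calls} a new run attached to the other stack, and stops the called run as soon as that run has written its letter at position $\ell(J)$. In each of the $|J|$ steps in which the called run writes at a free position, the calling run writes its own next letter.
\end{enumerate}
The \textbf{life} of a run is the interval of steps from its start until it is stopped. Our schedule consists of one run attached to the first stack, which is never stopped, together with all the runs called from it, directly or indirectly.

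\begin{lemma}\label{lem:legal}
Let $n\notin U$. A run can be carried out up to and including position $n$, with at most one operation on each stack in each step. This holds even if, in steps in which it writes at a free position, its caller appends a letter to the last word of the other stack. Moreover:
\begin{enumerate}[\upshape(i)]
\item just after position $n$, the word of the run is last on its stack, and all that remains of the words of the runs called from it, directly or indirectly, consists of $c_n$ letters at the end of the other stack;
\item these letters belong to runs which it called directly, and under \textup{(R1)} it only erases letters of such runs;
\item the number $\tau(n)$ of steps taken up to and including position $n$ is at most $2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. Position $1$ is free, so the case $n=1$ is clear.

Suppose that $n-1=\max J$ for a gap $J$. The run called for $J$ is stopped at position $\ell(J)<\min J$, so the induction hypothesis applies to it. Consider a step in which it writes at a free position. Its counter is zero, so nothing produced by its own calls remains, and it does not touch the stack of its caller in this step. The word of the caller is therefore last on its stack, and the caller can append a letter. The caller is writing at a position of $J$, which is not free, so its own caller does nothing in this step. Since $\ell(J)$ is the $|J|$th free position, exactly $|J|$ letters are appended in this way.

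When the called run is stopped, its counter is zero. It leaves a word of length $\ell(J)$ at the end of its stack and nothing else. This matches the increase in the counter of the caller.

Whether or not $n-1$ lies in a gap, the run now writes its $n$th letter. If $c_{n-1}>0$, it also erases the last of the $c_{n-1}$ letters left by its calls. This proves (i) and (ii). Finally, by induction and Lemmas~\ref{lem:U} and~\ref{lem:free},
\[
\tau(n)=|[1,n]\setminus U|+\sum_{\max J<n}\tau(\ell(J))\leq n+4|U\cap[1,n]|\leq2n.\qedhere
\]
\end{proof}

We record two consequences. First, the life of the run called for a gap $J$ has length
\begin{equation}\label{eq:life}
\tau(\ell(J))\leq2\ell(J)\leq4|J|.
\end{equation}
Second, the letters of a run are erased only after it has been stopped, and only in steps owned by its caller, one letter in each such step.

\subsection*{Step 3: Every interval of time leaves a trace}

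Let $W$ be a finite interval of steps. The \textbf{score} of a run in $W$ is the number of letters of its word which lie at positions outside $E$, are written during $W$, and have not been erased by the end of $W$.

\begin{lemma}\label{lem:three}
Let $W$ be a non-empty finite interval contained in the life of a run $\rho$.
\begin{enumerate}[\upshape(i)]
\item If $W$ is an initial segment of this life, then $\rho$ has score at least $|W|/10$ in $W$.
\item If $\rho$ owns the first and last steps of $W$, then $\rho$ has score at least $|W|/8$ in $W$.
\item If $\rho$ is a called run and $W$ is a final segment of its life, then $\rho$ has score at least $|W|/3$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
No letter of $\rho$ is erased during $W$, so we only have to count the letters it writes.

(i) Let $n\geq1$ be the length of the word of $\rho$ at the end of $W$, and let $n'$ be the least position greater than $n$ outside $U$. By Lemma~\ref{lem:U} we have $n'-1-n\leq(n'-1)/25$, so $n'\leq3n$. Hence $|W|\leq\tau(n')\leq6n$. By \eqref{eq:E}, the score is at least $199n/200\geq|W|/10$.

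(ii) Let $a\leq b$ be the positions at which $\rho$ writes in the first and last steps of $W$. Since $a\notin U$, the interval $[a,b]$ is not heavy, so the score is at least $(b-a+1)/2$. Each gap meeting $[a,b]$ is contained in it, so \eqref{eq:life} gives $|W|\leq4(b-a+1)$.

(iii) Let $k$ be the number of steps of $W$ owned by $\rho$. In each of them $\rho$ writes at a position outside $U\supset E$, so its score is at least $k$. Consider a run called by $\rho$, for a gap $J$, whose life meets $W$. That life ends within $W$, and leaves $\ell(J)$ letters. The counter of $\rho$ is zero at the end of $W$, so all these letters are erased during $W$, in steps owned by $\rho$. Thus the sum of $\ell(J)$ over all such gaps is at most $k$. By \eqref{eq:life}, at most $2k$ steps of $W$ are not owned by $\rho$, and so $|W|\leq3k$.
\end{proof}

\begin{proposition}\label{prop:score}
For every non-empty finite interval of steps $W$, some run has score at least $|W|/45$ in $W$.
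\end{proposition}

\begin{proof}
Let $s$ be the largest score in $W$. The runs whose life contains $W$ form a finite non-empty chain, each calling the next. Let $\rho$ be the last of them. Two consecutive calls made by $\rho$ are separated by a step which it owns. So $\rho$ owns a step of $W$, as otherwise $W$ would lie in the life of a run called by $\rho$.

Write $W=W_1\sqcup W_2\sqcup W_3$ as a union of consecutive intervals, where $W_2$ extends from the first to the last step of $W$ owned by $\rho$. No letter of $\rho$ is erased during $W$, so Lemma~\ref{lem:three}(ii) gives $|W_2|\leq8s$.

If $W_3$ is non-empty, it is an initial segment of the life of a run called by $\rho$. By Lemma~\ref{lem:three}(i), $|W_3|\leq10s$.

If $W_1$ is non-empty, it is a final segment of the life of a run $\rho_1$ called by $\rho$. By Lemma~\ref{lem:three}(iii), $\rho_1$ has score at least $|W_1|/3$ in $W_1$. Its letters are erased only in steps owned by $\rho$, so at most $|W_2|$ of them are erased during $W$. Hence $s\geq|W_1|/3-|W_2|$, which gives $|W_1|\leq27s$.

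Adding the three bounds, we get $|W|\leq45s$.
\end{proof}

\subsection*{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $A=\{0,1\}^2$. Given a word $a_1\cdots a_t\in A^*$, carry out the first $t$ steps of the schedule. Whenever a letter is written on stack $i$ at step $j$, take it to be the $i$th coordinate of $a_j$. If stack $i$ then consists of the words $\omega_1,\ldots,\omega_k$, set
\[
f_i(a_1\cdots a_t)=\gamma_i(\omega_1)\gamma_i(\omega_2)\cdots\gamma_i(\omega_k)\in G_i,
\]
where the empty product is $1$. Let $f=(f_1,f_2):A^*\to G_1\times G_2$.

Each operation affects only the last word of a stack, and $\gamma_i(\emptyset)=1$. So it multiplies $f_i$ on the right by an element of length at most $L$. Hence $f$ is $L$-Lipschitz.

We claim that $f$ is $2^{-1/45}$-diffuse. Let $v\in A^t$, let $n\geq1$, and let $w$ be uniformly distributed in $A^n$. By Proposition~\ref{prop:score}, some run has score $s\geq n/45$ in $W=[t+1,t+n]$. The choice of this run does not depend on $w$. Say it is attached to stack $i$, and let $\omega$ be what remains of its word after step $t+n$.

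The $s$ letters counted by the score are $s$ distinct bits of $w$, and they occur nowhere else on the stacks. Condition on all the other bits of $w$. Then
\[
f_i(vw)=g\,\gamma_i(\omega)\,g'
\]
for fixed $g,g'\in G_i$, and $\omega$ has fixed length. The $s$ letters lie at positions outside $E$, so by Proposition~\ref{prop:gaps}(ii) their $2^s$ possible values give distinct values of $f_i(vw)$. Therefore $\mu_v^n(x)\leq2^{-s}\leq2^{-n/45}$ for every $x\in G_1\times G_2$, as claimed.

Proposition~\ref{prop:diffuse} now gives a bi-Lipschitz embedding of $\bin$ into $G_1\times G_2$, and hence a quasi-isometric embedding of $T_3$.
\end{proof}

\section{Supramenable groups}\label{sec:supra}

The link between trees and measures is the following lemma, due to Kellerhals, Monod and R{\o}rdam \cite{KMR}. We recall the argument for completeness. We use right-invariant measures, which by inversion makes no difference to the definition of supramenability.

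\begin{lemma}\label{lem:KMR}
A group $G$ fails to be supramenable if and only if there is a regular map from $T_3$ to some finitely generated subgroup of $G$.
\end{lemma}

\begin{proof}
Suppose there is such a map. The proof of Theorem~\ref{thm:fibres} gives an injective Lipschitz map $f$ from $\bin$ to the same subgroup. Let $S$ be its image. The maps $f(v)\mapsto f(v0)$ and $f(v)\mapsto f(v1)$ are injections $S\to S$ with disjoint images, and each is a piecewise right translation with finitely many pieces. Any invariant finitely additive measure thus satisfies $m(S)\geq2m(S)$, so $m(S)\neq1$.

Conversely, suppose that $G$ is not supramenable. By Tarski's theorem \cite{Wagon}, a subset admits an invariant finitely additive measure giving it mass one if and only if it is not paradoxical. So there are a non-empty set $S$ and injective piecewise right translations $\alpha_0,\alpha_1:S\to S$, with finitely many pieces and disjoint images. Choose $x\in\alpha_1(S)$, and define $f:\bin\to S$ by
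\[
f(\emptyset)=x,\qquad f(vi)=\alpha_0\alpha_i(f(v)).
\]
The maps $\alpha_0\alpha_0$ and $\alpha_0\alpha_1$ are injective, with disjoint images which do not contain $x$. Hence $f$ is injective. The map $v\mapsto x^{-1}f(v)$ is then an injective Lipschitz map into the subgroup generated by the finitely many translations involved. Compose it with a quasi-isometry $T_3\to\bin$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Suppose that $G\times H$ is supramenable. By Lemma~\ref{lem:KMR}, so are its subgroups $G$ and $H$. If neither were exponentially bounded, each would contain a finitely generated subgroup of exponential growth. Theorem~\ref{thm:tree} and Lemma~\ref{lem:KMR} would then give a contradiction.

Conversely, suppose that $G$ is supramenable and $H$ is exponentially bounded. If $G\times H$ were not supramenable, Lemma~\ref{lem:KMR} would give a regular map $T_3\to G_0\times H_0$ for some finitely generated subgroups $G_0\leq G$ and $H_0\leq H$. As $H_0$ has subexponential growth, Theorem~\ref{thm:fibres} would give a regular map $T_3\to G_0$. This contradicts Lemma~\ref{lem:KMR}.
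\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Exponentially bounded groups are supramenable, by Lemma~\ref{lem:KMR} and a comparison of growth. So the first statement is the case $H=G$ of Theorem~\ref{thm:product}. If every supramenable group is exponentially bounded, then products of supramenable groups are supramenable by the same theorem. Otherwise, let $G$ be supramenable and not exponentially bounded. Then $G\times G$ is not supramenable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By Theorem~\ref{thm:fibres}, it is enough to find a regular map $T_3\to G$.

(i) The inclusion of a finitely generated subgroup is regular, so this follows from Theorem~\ref{thm:tree}.

(ii) A branch group has a finite index subgroup $R_1\times\cdots\times R_k$ with $k\geq2$ and with all the $R_i$ isomorphic, namely the rigid stabiliser of the first level \cite{BGS}. This subgroup is finitely generated of exponential growth. Hence the $R_i$ are finitely generated, and they cannot all have subexponential growth. Being isomorphic, they all have exponential growth, and (i) applies.

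(iii) Two elements which freely generate a semigroup define an injective Lipschitz map $\bin\to G$. By Chou's theorem \cite{Chou}, a finitely generated elementary amenable group is either virtually nilpotent or contains two such elements.

The final statement follows from (ii) and Lemma~\ref{lem:KMR}.
\end{proof}

\end{document}
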